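\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\tH}{\tilde{\mathbb{H}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ages}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\ATR}{\mathrm{ATR}}
\newcommand{\ARITH}{\mathcal{ARITH}}
\newcommand{\HYP}{\mathcal{HYP}}
\newcommand{\re}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Henson digraphs: colorings and transfinite codings}
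\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of El-Zahar and Sauer, a Henson digraph, and more generally a binary homogeneous structure with free amalgamation, is indivisible exactly when the ages of its types form a chain. We show that this theorem is equivalent to $\ATR_0$ over $\RCA_0$, already for one computable digraph and two colors. In fact we find the exact strength of indivisibility for every such structure with infinitely many ages. It is arithmetical transfinite recursion along the chain of ages if that chain is well ordered, and $\ATR_0$ if it is not. Every countable linear order with a greatest element occurs as such a chain. Although the big Ramsey theorems for the Henson graphs have arithmetical solutions, there is a computable $2$-coloring of the vertices of a computable homogeneous digraph all of whose monochromatic copies compute every hyperarithmetical set.
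\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\HH$ be a structure with domain $\NN$. A \emph{copy} of $\HH$ is a subset of $\NN$ that induces a structure isomorphic to $\HH$. Let $\Ind_k(\HH)$ be the statement that every coloring $c:\NN\to k$ is constant on some copy of $\HH$, and let $\Ind(\HH)$ be $\forall k\,\Ind_k(\HH)$. We call $\HH$ \emph{indivisible} if $\Ind_2(\HH)$ holds.
\end{definition}

The Henson graph $\HH_{n+1}$, the universal homogeneous $K_{n+1}$-free graph, is indivisible. This is due to Komj\'ath and R\"odl \cite{KR} for $n=2$ and to El-Zahar and Sauer \cite{ES89} in general. It is the one-vertex case of Dobrinen's theorem \cite{D} that the Henson graphs have finite big Ramsey degrees.

A Turing ideal $\mathcal P$ \emph{realizes} such a statement if the statement holds in the $\omega$-model with second order part $\mathcal P$. Cholak, Dobrinen and McCoy \cite{CDM} ask three questions about these ideals: whether the computable sets are enough, whether $\mathcal P$ has to be closed under the jump, and whether $\ARITH$, the ideal of arithmetical sets, is enough. Gill \cite{G} showed that the computable sets are not enough for the indivisibility of the Henson graphs. By \cite{CDM}, the exact big Ramsey degree theorem for a graph $G$ with at least two vertices codes $\emptyset^{(|G|-1)}$. Cholak, Dobrinen and Towsner \cite{CDT} then proved arithmetical upper bounds (for $n=2$ see also Liu and Patey \cite{LP}), so the full theorem for each Henson graph is equivalent to $\ACA_0'$. The rationals and the Rado graph also have arithmetical solutions \cite{ACDMP}. To our knowledge, no Ramsey theorem for finite substructures of a homogeneous structure in a finite language has been shown to need more than $\ACA_0'$.

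Here we show that vertex colorings already reach $\ATR_0$, and we identify the invariant that controls their strength. We work with \emph{Henson structures}, the Fra\"iss\'e limits of free amalgamation classes in finite binary languages with one kind of vertex (Section~\ref{sec:henson}). They include the Henson graphs and the \emph{Henson digraphs} \cite{H}, which are obtained by forbidding a set of finite tournaments. By Cherlin's classification \cite{Ch}, all but countably many countable homogeneous digraphs are Henson digraphs.

The \emph{age} of a type over a finite set is the class of finite structures that occur among its realizations. El-Zahar and Sauer proved that a Henson digraph is indivisible iff these ages are linearly ordered by inclusion. They did this in \cite{ES93} for finitely many forbidden tournaments and in \cite{ES05} for arbitrary sets of them. For Henson structures in general the result is due to Sauer \cite{S03,S20}. We call it the \emph{El-Zahar--Sauer theorem}. The graph $\HH_{n+1}$ has $n$ ages, but a Henson digraph can have infinitely many.

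\begin{definition}\label{def:atr}
Let $W$ be a well order and let $J$ be the Turing jump. A \emph{jump hierarchy along $W$ from $X$} is a set $Y\subseteq W\times\NN$ such that $Y_\beta=J(X\oplus Y_{<\beta})$ for all $\beta\in W$. Here $Y_\beta=\{e:(\beta,e)\in Y\}$ and $Y_{<\beta}=\{(\gamma,e)\in Y:\gamma<_W\beta\}$. The statement $\ATR_W$ says that such a hierarchy exists for every $X$.
\end{definition}

Over $\ACA_0$, the system $\ACA_0^+$ is $\ATR_\omega$, and $\ATR_0$ is $\ATR_W$ for all well orders $W$. Our reference for these systems is Simpson \cite{Si}.

Our main result is Theorem~\ref{thm:main}. Let $\HH$ be a Henson structure whose ages form an infinite chain $\Ages$. Then, over $\RCA_0$, both $\Ind_2(\HH)$ and $\Ind(\HH)$ are equivalent to
\begin{itemize}
\item $\ACA_0+\ATR_{\Ages}$, if $\Ages$ is well ordered, and
\item $\ATR_0$, if $\Ages$ is not well ordered.
\end{itemize}
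For every linear order $L$ there is a Henson digraph $\DD_L$, computable from $L$, whose chain of ages is $L+1$. So the indivisibility of $\DD_\omega$ is equivalent to $\ACA_0^+$. The indivisibility of $\DD_{\omega^*}$, where $\omega^*$ is $\omega$ reversed, is equivalent to $\ATR_0$, and so is the El-Zahar--Sauer theorem (Corollary~\ref{cor:atr}). The question about $\ARITH$ has a complete answer in this setting. For a computable indivisible Henson structure, $\ARITH$ is enough iff there are finitely many ages, and the ideal $\HYP$ of hyperarithmetical sets is enough iff the ages are well ordered (Corollary~\ref{cor:ideals}).

The lower bounds follow the plan of \cite{CDM}. We isolate a weak largeness property, show that monochromatic large sets code jumps, and show that every copy is effectively large. The numbers we color are the levels at which the type of a vertex loses part of its age. Such age changes are central in \cite{S03} and \cite{B7}. The basic coloring is that of Jockusch \cite{J}, and for homogeneous sets its transfinite versions go back to Clote \cite{Cl}; see also \cite[V.9]{Si}.

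A copy gives us much less than a homogeneous set. The usual pigeonhole proof that the surviving color is the informative one is then unavailable. We also cannot use the limit argument of \cite{CDM}, since in a reversal the hierarchy is not yet known to exist. Section~\ref{sec:colorings} gets around this in two ways. For well ordered chains, each test is run twice, once for each color. For descending chains, finitely many approximations are interleaved so that they become comparable.

The upper bounds are in Section~\ref{sec:upper}. The idea of proving indivisibility by a game on types is due to El-Zahar and Sauer \cite{ES05}. We give a full proof, arranged so that it uses either one recursion along $\Ages$ or the determinacy of one open game. The digraphs $\DD_L$ are built in the Appendix from Henson's tournaments.

\section{Largely extendable sets}\label{sec:large}

Linear orders have domains contained in $\NN$. The symbol $<$ between numbers is the usual order, and $<_L$ is the order of $L$. We order $L\times k$ lexicographically, so that each point of $L$ is replaced by $k$ points. We identify finite objects with their codes.

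\begin{definition}
An \emph{$L$-clock} is a family $\ell=(\ell_q)_{q\in L}$ of functions $\ell_q:\NN\to\NN$ with $\ell_q(x)\le x$. A \emph{request} is a pair $(q,m)\in L\times\NN$, with \emph{index} $q$ and \emph{threshold} $m$. A \emph{dialogue} is a nonempty sequence of requests $(q_1,m_1),\dots,(q_k,m_k)$ with $q_1>_L\dots>_Lq_k$.

A \emph{schedule} for $Z\subseteq\NN$ is a function that assigns a number, its \emph{answer}, to each dialogue, with the following property. For every dialogue as above, if $n_j$ is the answer to its first $j$ requests, then some $x\in Z$ satisfies
\[
m_j<\ell_{q_j}(x)\le n_j\qquad\text{for all }1\le j\le k.
\]
We say that such an $x$ \emph{obeys} the dialogue. The set $Z$ is \emph{largely extendable} if it has a schedule.
\end{definition}

Always $n_j>m_j$. Raising the answers does no harm, so we assume $n_1\le n_2\le\cdots$. This notion is a relative of the largely $2$-extendable families of \cite{CDM}. There are two differences: dialogues have no fixed length, and we learn only an interval containing $\ell_{q_j}(x)$.

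\begin{definition}
$\Hom(\ell)$ is the statement that every $c:\NN\to2$ is constant on a set that is largely extendable for $\ell$.
\end{definition}

\section{Colorings}\label{sec:colorings}

\subsection{One jump}

\begin{lemma}[$\RCA_0$]\label{lem:aca}
If $\ell$ is a clock indexed by $\{0<1<2\}$, then $\Hom(\ell)$ implies $\ACA_0$.
\end{lemma}

\begin{proof}
Given $f:\NN\to\NN$, write $f[t]=\{f(s):s<t\}$. Let $c(x)=1$ if every $e<\ell_2(x)$ that lies in $f[\ell_0(x)]$ also lies in $f[\ell_1(x)]$, and let $c(x)=0$ otherwise. Let $c$ be constant on a set $Z$ with a schedule.

Let $n$ be the answer to $(2,0)$. By bounded $\Sigma^0_1$ comprehension there is an $M$ such that $f[M]$ contains every value of $f$ below $n$. Any $x$ obeying $(2,0),(1,M)$ has color $1$. So $c=1$ on $Z$.

Let $h(e)$ be the answer to $(2,e),(1,0)$. Suppose $e=f(s)$, and let $x\in Z$ obey $(2,e),(1,0),(0,s)$. Since $c(x)=1$, we get $e\in f[\ell_1(x)]\subseteq f[h(e)]$. So the range of $f$ is computable from $f\oplus h$.
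\end{proof}

\subsection{Well ordered clocks}

We use the convention that whether $e$ enters $J(X\oplus Y)$ before time $t$ depends on $Y$ only through the pairs $(\gamma,e')$ with $\gamma,e'<t$.

\begin{theorem}[$\ACA_0$]\label{thm:wo}
Let $W$ be a linear order, $\ell$ a $(W\times4)$-clock, and $X$ a set. There is a coloring $c:\NN\to2$, computable from $X\oplus W\oplus\ell$, with the following property. If $c$ is constant on a set with schedule $N$, and $V$ is a well ordered initial segment of $W$, then the jump hierarchy along $V$ from $X$ exists and is computable from $X\oplus W\oplus V\oplus N$.

In particular, if $W$ is well ordered, then $\Hom(\ell)$ implies $\ATR_W$.
\end{theorem}

\begin{proof}
\emph{The coloring.} For each $x$ define an approximation $Y^x\subseteq W\times\NN$ by
\[
(\beta,e)\in Y^x\iff e\text{ enters }J(X\oplus Y^x_{<\beta})\text{ before time }\ell_{\beta,0}(x).
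\]
This recursion consults only the finitely many $\gamma\in W$ with $\gamma<x$, so it terminates for any linear order $W$.

Say that $\beta\in W$ is \emph{visible} to $x$ if $\beta<x$ and
\[
\beta<\ell_{\delta,0}(x)\quad\text{for every $\delta\in W$ with $\delta<\beta$ and $\delta>_W\beta$.}
\]
For $i\in\{0,1\}$, say that $x$ \emph{errs at} $(\beta,i)$ if $\beta$ is visible to $x$ and some $e<\ell_{\beta,i+2}(x)$ enters $J(X\oplus Y^x_{<\beta})$ before time $\ell_{\beta,0}(x)$ but not before time $\ell_{\beta,i+1}(x)$. Each $x$ errs at only finitely many pairs. Let $c(x)=i$ if the least such pair in $W\times2$ is $(\beta,i)$. Let $c(x)=0$ if $x$ never errs.

\emph{The hierarchy.} Suppose $c$ has constant value $1-i$ on a set $Z$ with schedule $N$. The \emph{opening} for $(\beta,e)$ is the following dialogue. First request $((\delta,0),\beta)$ for each $\delta\in W$ with $\delta<\beta$ and $\delta>_W\beta$, in $<_W$-decreasing order. Then request $((\beta,i+2),\beta+e)$ and $((\beta,i+1),0)$. Let $h(\beta,e)$ be the last answer. If $x$ obeys the opening, then
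\begin{equation}\label{eq:opening}
\beta\text{ is visible to }x,\qquad e<\ell_{\beta,i+2}(x),\qquad \ell_{\beta,i+1}(x)\le h(\beta,e).
\end{equation}
Define $Y\subseteq V\times\NN$ by
\[
(\beta,e)\in Y\iff e\text{ enters }J(X\oplus Y_{<\beta})\text{ before time }h(\beta,e).
\]
Each pair depends on finitely many pairs whose first coordinate is $<_W$-smaller. By K\"onig's lemma the recursion for each pair is finite. So $Y$ exists and is computable from $X\oplus W\oplus V\oplus N$.

Suppose $Y$ is not a jump hierarchy, and let $\beta$ be $<_W$-least with $Y_\beta\neq J(X\oplus Y_{<\beta})$. Then some $e$ enters $J(X\oplus Y_{<\beta})$, but not before time $h(\beta,e)$. We will find an $x\in Z$ with $c(x)=i$, which is a contradiction.

By $\ACA_0$ there is a function $M$ such that, whenever $\gamma\le_W\beta$ and $\gamma,e'<n$ and $e'\in J(X\oplus Y_{<\gamma})$, the number $e'$ enters this set before time $M(n)$. Continue the opening for $(\beta,e)$ as follows. At each step $n$ denotes the latest answer, and the next threshold is $M(n)$. First request the remaining indices $(\beta,i),\dots,(\beta,0)$. After any request with index $(\gamma,0)$, look for $\gamma'<_W\gamma$ with $\gamma'<n$. If there is none, stop. Otherwise take the $<_W$-greatest such $\gamma'$ and request $(\gamma',3),(\gamma',2),(\gamma',1),(\gamma',0)$.

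The process stops because $V$ is well ordered. Call $\beta$ and the chosen $\gamma'$ \emph{served}. Each served $\delta$ is less than every answer to a request $(\delta,j)$. Let $x\in Z$ obey the whole dialogue. We need three facts.

(a) \emph{If $\delta$ is served, $\gamma<_W\delta$, and $\gamma<\ell_{\delta,0}(x)$, then $\gamma$ is served.} Indeed, $\gamma$ is less than the answer to $(\delta,0)$ and all later answers. So the process can neither stop above $\gamma$ nor skip it.

(b) \emph{Every $\gamma<_W\beta$ that is visible to $x$ is served.} Suppose not. Let $\delta$ be the last served element with $\delta>_W\gamma$, and let $n$ be the answer to $(\delta,0)$. By the choice of $\delta$ we have $\gamma\ge n>\delta$. Visibility gives $\gamma<\ell_{\delta,0}(x)\le n$, which is absurd.

(c) \emph{If $\delta$ is served, then $Y^x_{<\delta}$ and $Y_{<\delta}$ agree on all pairs $(\gamma,e')$ with $\gamma,e'<\ell_{\delta,0}(x)$.} We use induction along $<_W$ on the served elements. Take such a pair with $\gamma<_W\delta$. By (a), $\gamma$ is served. By induction, $J(X\oplus Y^x_{<\gamma})$ and $J(X\oplus Y_{<\gamma})$ are enumerated in the same way before time $\ell_{\gamma,0}(x)$. This time exceeds $M(n)$ for an answer $n\ge\ell_{\delta,0}(x)>\gamma,e'$. Hence $(\gamma,e')\in Y^x$ iff $e'\in J(X\oplus Y_{<\gamma})$. By the minimality of $\beta$, this holds iff $(\gamma,e')\in Y$.

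Now let $(\gamma,i')$ precede $(\beta,i)$ in $W\times2$, with $\gamma$ visible to $x$. By (b), $\gamma$ is served. The index $(\gamma,i'+1)$ was requested after the opening, with threshold $M(n)$, where $n$ is the answer to $(\gamma,i'+2)$. By (c) and the choice of $M$, $x$ does not err at $(\gamma,i')$.

On the other hand, $\ell_{\beta,0}(x)>M(n)$ for an answer $n>\beta+e$. By (c), $e$ enters $J(X\oplus Y^x_{<\beta})$ before time $\ell_{\beta,0}(x)$, but not before time $h(\beta,e)$. By \eqref{eq:opening}, $x$ errs at $(\beta,i)$. So $c(x)=i$.
\end{proof}

\subsection{Descending clocks}

We take $\omega^*$ to be $\NN$ with the order reversed, so its indices are requested in the order $0,1,2,\dots$.

\begin{theorem}[$\ACA_0$]\label{thm:desc}
If $\ell$ is an $\omega^*$-clock, then $\Hom(\ell)$ implies $\ATR_0$.
\end{theorem}

\begin{proof}
Let $T\subseteq\NN^{<\NN}$ be a well founded tree. Consider the game in which two players alternately move from a node to one of its children, and a player who cannot move loses. We will find $w:T\to2$ such that, for all $\sigma\in T$,
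\begin{equation}\label{eq:value}
w(\sigma)=1\iff\exists a\,\bigl(\sigma\cat a\in T\text{ and }w(\sigma\cat a)=0\bigr).
\end{equation}
Such a $w$ gives a winning strategy for one of the players. Every clopen game takes this form after a dummy move is added where needed, and clopen determinacy implies $\ATR_0$ \cite[V.8.7]{Si}.

\emph{The coloring.} For a sequence $b=(b_3,b_4,\dots)$ and $\tau\in T$, let $G(\tau,b)$ be the game starting at $\tau$ in which the successive moves must be less than $b_3,b_4,\dots$. It is a finite game by K\"onig's lemma. Call $a$ a \emph{$b$-good move at $\sigma$} if $\sigma\cat a\in T$ and the second player wins $G(\sigma\cat a,b)$. The odd indices restrict the first player and the even indices restrict the second. Hence:
\begin{enumerate}
\item[$(\dagger)$] If $b'_j\le b_j$ for odd $j$ and $b'_j\ge b_j$ for even $j$, then every $b$-good move is $b'$-good.
\end{enumerate}
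Let $b^x=(\ell_3(x),\ell_4(x),\dots)$. Say that $\sigma\in T$ is \emph{late} for $x$ if $\sigma<\ell_0(x)$ and there is a $b^x$-good move at $\sigma$ below $\ell_2(x)$, but none below $\ell_1(x)$. Let $c(x)=1$ if no node is late for $x$, and let $c(x)=0$ otherwise. Let $c$ be constant on a set $Z$ with a schedule.

\emph{The color is $1$.} Let $R$ be the answer to $(0,0)$. We continue this request to $R+1$ dialogues $D_0,\dots,D_R$. Each threshold is the largest answer received so far in any of them. First, for $r=0,\dots,R$ in turn, make the two requests with indices $1$ and $2$ in $D_r$. Then, for $j=3,4,\dots$, request the index $j$ in every dialogue. Do this in the order $D_R,\dots,D_0$ if $j$ is odd, and in the order $D_0,\dots,D_R$ if $j$ is even.

Let $n_j^*$ be the largest answer to a request with index $j$. By K\"onig's lemma there is a $k\ge3$ such that $T$ has no node $\sigma\cat(a_2,\dots,a_k)$ with $\sigma<R$ and all $a_j<n_j^*$. Let $x_r\in Z$ obey $D_r$ through index $k$. For $r<r'$ we have $\ell_2(x_r)<\ell_1(x_{r'})$, and for $3\le j\le k$,
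\[
\ell_j(x_{r'})<\ell_j(x_r)\ \text{ if $j$ is odd},\qquad
\ell_j(x_{r'})>\ell_j(x_r)\ \text{ if $j$ is even}.
\]

Suppose every $x_r$ has color $0$. Then each has a late node less than $R$. So there are $r<r'$ and a node $\sigma$ that is late for both $x_r$ and $x_{r'}$. Let $a<\ell_2(x_r)$ be a $b^{x_r}$-good move at $\sigma$. By the choice of $k$, neither $G(\sigma\cat a,b^{x_r})$ nor $G(\sigma\cat a,b^{x_{r'}})$ reaches a bound with index above $k$. So by $(\dagger)$, $a$ is $b^{x_{r'}}$-good. But $a<\ell_1(x_{r'})$, so $\sigma$ is not late for $x_{r'}$. This contradiction shows that $c=1$ on $Z$.

\emph{The function $w$.} Let $h(\sigma)$ be the answer to $(0,\sigma),(1,0)$. Define $w$ as in \eqref{eq:value}, but with the quantifier restricted to $a<h(\sigma)$. By K\"onig's lemma this is a finite recursion at each node, so $w$ exists.

Suppose \eqref{eq:value} fails somewhere. Since $T$ is well founded, it fails at some $\sigma$ while holding at all proper extensions of $\sigma$. Then there is an $a$ with $w(\sigma\cat a)=0$, and every such $a$ is at least $h(\sigma)$. Continue $(0,\sigma),(1,0)$ with the request $(2,a)$. Write $n_j$ for the answer at index $j$. For $j\ge3$ request $(j,m_j)$, where $m_j\ge h(\tau)$ for all nodes
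\[
\tau=\sigma\cat(a_2,\dots,a_{j-1})\in T\qquad\text{with } a_2<n_2,\ \dots,\ a_{j-1}<n_{j-1}.
\]
By K\"onig's lemma there is a $k$ such that no such $\tau$ exists for $j=k$. Let $x\in Z$ obey the dialogue through index $k$.

Consider such a node $\tau$, with the next moves bounded by $\ell_j(x),\ell_{j+1}(x),\dots$. If $w(\tau)=1$, the player to move can reach a node of value $0$ by a move less than $h(\tau)<\ell_j(x)$. If $w(\tau)=0$, every child has value $1$, because \eqref{eq:value} holds at $\tau$. By backward induction, the player to move wins iff $w(\tau)=1$.

So a move $a'<\ell_2(x)$ at $\sigma$ is $b^x$-good iff $w(\sigma\cat a')=0$. Since $\ell_1(x)\le h(\sigma)\le a<\ell_2(x)$ and $\sigma<\ell_0(x)$, the node $\sigma$ is late for $x$. This contradicts $c(x)=1$.
\end{proof}

\section{An introduction to Henson structures}\label{sec:henson}

Fix a finite set $\Lambda$ with an element $0$ and an involution fixing $0$. A \emph{structure} assigns a value $E(x,y)\in\Lambda$ to each ordered pair of distinct vertices, and reversing the pair applies the involution. Graphs have $\Lambda=\{0,1\}$ and digraphs have $\Lambda=\{0,\to,\leftarrow\}$. This covers all finite binary languages, provided there is only one kind of vertex. A structure with two kinds of vertex is obviously not indivisible.

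Two vertices are \emph{adjacent} if $E(x,y)\ne0$. A \emph{clique} is a structure whose vertices are pairwise adjacent. Substructures and embeddings are always induced.

\begin{definition}[Extension Property]
A \emph{Henson structure} is a structure $\HH$ on $\NN$ with the following property. If $A\subseteq\HH$ is finite, and $B\supseteq A$ is a finite structure all of whose cliques embed in $\HH$, then $B$ embeds in $\HH$ by a map fixing $A$. We write $\K$ for the class of finite structures that embed in $\HH$.
\end{definition}

These are exactly the Fra\"iss\'e limits of the classes obtained by forbidding a set of finite cliques with at least two vertices. A finite structure lies in $\K$ iff all its cliques do. By first taking many disjoint copies of $B\setminus A$ over $A$, we can make the new vertices as large as we like. Every copy of $\HH$ has the Extension Property too.

Let $P\subseteq\HH$ be finite and let $t_\lambda:P\to\Lambda$ be functions, indexed by \emph{labels} $\lambda$. Given a finite structure $B$ with labelled vertices, let $P+B$ be the structure on the disjoint union of $P$ and $B$ in which $E(a,b)=t_\lambda(a)$ whenever $a\in P$ and $b\in B$ has label $\lambda$. When there is just one function $t$, we write $t\oplus B$.

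\begin{definition}
A finite partial function $t$ from $\HH$ to $\Lambda$ is a \emph{type} if $t\oplus B\in\K$ for the one-vertex structure $B$. A vertex $x\notin\dom t$ \emph{realizes} $t$ if $E(a,x)=t(a)$ for all $a\in\dom t$. The \emph{support} of $t$ is $\{a:t(a)\ne0\}$. The \emph{age} of $t$ is
\[
\rho(t)=\{B:t\oplus B\in\K\}.
\]
Let $\Ages$ be the set of ages of types, ordered by inclusion.
\end{definition}

Sauer calls $\rho(t)$ the rank of $t$. By the Extension Property, every type is realized, and $\rho(t)$ is the class of finite structures that embed in the set of its realizations. The greatest age is $\rho(\emptyset)=\K$. A \emph{copy} of $t$ is its image under an embedding of $\dom t$ into $\HH$, and it has the same age as $t$. In $\ACA_0$ we represent each age by the least type of that age, which makes $\Ages$ a countable partial order.

\begin{lemma}[$\RCA_0$]\label{lem:types}\leavevmode
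\begin{enumerate}
\item If $t\subseteq t'$ are types, then $\rho(t')\subseteq\rho(t)$. Extending a type by zeros gives a type of the same age.
\item If finitely many types have pairwise disjoint domains with no adjacencies between them, then their union is a type, and its age is the intersection of their ages.
\item If $t$ is a type and $a\subseteq\rho(t)$ is an age, then $t$ has an extension of age $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) is clear. A clique of $t\oplus B$ that meets $B$ uses only vertices of $B$ and of the support of $t$, which gives the second claim. In (2), a clique meets at most one of the domains. For (3), use the Extension Property to find a type of age $a$ whose domain is disjoint from and not adjacent to $\dom t$, and apply (2).
\end{proof}

\begin{definition}
For a linear order $L$, an \emph{$L$-ladder} is a family $(s_q,T_q)_{q\in L}$ of types $s_q$ and structures $T_q\in\K$ such that $T_q\notin\rho(s_q)$, and $T_p\in\rho(s_q)$ whenever $p<_Lq$.

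The \emph{clock of the ladder} is defined as follows. The value $\ell_q(x)$ is the least $m\le x$ such that the type of $x$ over $[0,m)$ contains a copy of $s_q$. If there is no such $m$, then $\ell_q(x)=x$.
\end{definition}

This clock is computable from $\HH$ and the ladder.

\section{Properties of subcopies}\label{sec:copies}

\subsection{A finite lemma}

Fix finitely many types $t_\lambda$ with a common domain $P$. Call a labelled finite structure $B$ \emph{admissible} if $P+B\in\K$. The next lemma is the vertex Ramsey theorem of Ne\v set\v ril and R\"odl \cite{NR} with parameters, and we recall its proof.

\begin{lemma}[$\RCA_0$]\label{lem:nr}
For every admissible $B$ and every $r$ there is an admissible $C$ such that every $r$-coloring of the vertices of $C$ admits a label-preserving copy of $B$ in which the color of a vertex depends only on its label.
\end{lemma}

\begin{proof}
First consider one label $\lambda$, carried by $p$ vertices of $B$. We may assume $p\ge2$. By Erd\H os and Hajnal \cite{EH}, there is a finite $p$-uniform hypergraph with chromatic number greater than $r$ and no cycles of length $2$ or $3$. The proof is a finite counting argument, available in $\RCA_0$.

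For each hyperedge $e$ take a copy $B_e$ of $B$ whose $\lambda$-labelled vertices are the elements of $e$ and whose other vertices are new. Let $B'$ be the union of the $B_e$, with no further adjacencies. As there are no short cycles, each $B_e$ is induced and each clique of $B'$ lies in one $B_e$. So $B'$ is admissible. In any $r$-coloring of $B'$, some $B_e$ has all its $\lambda$-labelled vertices in one color.

Apply this operation once for each label, each time to the result of the previous step. The construction is primitive recursive, and the last structure is the required $C$.
\end{proof}

\subsection{Every copy is largely extendable}

\begin{theorem}[$\RCA_0$]\label{thm:copy}
Let $\ell$ be the clock of an $L$-ladder in a Henson structure $\HH$. Every copy $\tH$ of $\HH$ has a schedule for $\ell$, computable from $\tH$, $\HH$ and the ladder. Hence $\Ind_2(\HH)$ implies $\Hom(\ell)$.
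\end{theorem}

\begin{proof}
Let $(q_1,m_1),(q_2,m_2),\dots$ be the requests. Put
\[
r_j=|\Lambda|^{m_j}\cdot|T_{q_j}|\qquad\text{and}\qquad I_j=[0,r_1)\times\dots\times[0,r_j).
\]
At the $j$th request, go through the $\sigma\in I_j$ in turn. For each one, search for a copy $s^\sigma$ of $s_{q_j}$ whose domain lies in $\tH$ and is disjoint from and not adjacent to all domains chosen before. The search succeeds by the Extension Property. Answer with a number $n_j$ greater than $m_j$, the earlier answers, and all elements of the domains chosen so far.

Fix a dialogue of length $k$, and let $P$ be the union of all the chosen domains. For $\lambda\in I_k$ let $t_\lambda$ be $\bigcup_{1\le j\le k}s^{\lambda\re j}$, extended by zeros to $P$. It is a type by Lemma~\ref{lem:types}.

A \emph{pattern} is a copy of some $T_{q_j}$, $1\le j\le k$, whose vertices carry labels in $I_k$ that agree in their first $j-1$ entries and differ pairwise in the $j$th entry. We claim that every pattern $T$ is admissible. A clique of $P+T$ with at most one vertex in $T$ is in $\K$ because each $t_\lambda$ is a type. Consider a clique with two or more vertices in $T$. Its vertices in $P$ lie in the supports of two of the types $t_\lambda$ used by $T$. So they lie in the domain of $t=\bigcup_{1\le i<j}s^{\lambda\re i}$, where $\lambda$ is any label of $T$. Since $q_j<_Lq_i$ for $i<j$, Lemma~\ref{lem:types}(2) gives $T_{q_j}\in\rho(t)$. So this clique is in $\K$ as well.

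Let $B$ be the disjoint union, with no further adjacencies, of all the patterns. It is admissible and it uses every label. Take $C$ from Lemma~\ref{lem:nr} for $|\Lambda|^{n_k}$ colors, and embed $P+C$ in $\tH$, fixing $P$ and placing $C$ above $n_k$. Color each vertex of $C$ by its type over $[0,n_k)$. We get a copy of $B$ in $\tH$ in which all vertices with label $\lambda$ have the same type $u_\lambda\supseteq t_\lambda$ over $[0,n_k)$.

Call $\lambda$ \emph{early at $j$} if $u_\lambda\re m_j$ contains a copy of $s_{q_j}$. We show by downward induction on $j\le k$ that
\[
\text{every $\sigma\in I_j$ has an extension $\lambda\in I_k$ that is not early at any $i>j$.}
\]
This is trivial for $j=k$. Assume it for $j\ge1$ and let $\sigma\in I_{j-1}$. For each $a<r_j$ choose such an extension $\lambda_a$ of $\sigma\cat a$. By the choice of $r_j$, there are $|T_{q_j}|$ values of $a$ for which $u_{\lambda_a}\re m_j$ is one and the same type $u$. The corresponding labels form a pattern, and its vertices in our copy of $B$ all realize $u$. So $T_{q_j}\in\rho(u)$, and therefore $u$ contains no copy of $s_{q_j}$. Any one of these $\lambda_a$ is as required.

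The case $j=0$ gives a $\lambda$ that is early nowhere. Let $x$ be a vertex with label $\lambda$ in our copy of $B$. For each $j$ we have $\ell_{q_j}(x)>m_j$, since $\lambda$ is not early at $j$ and $x>m_j$. We have $\ell_{q_j}(x)\le n_j$, since $x$ realizes $s^{\lambda\re j}$. So $x$ obeys the dialogue.
\end{proof}

The necessity half of the El-Zahar--Sauer theorem follows at once.

\begin{corollary}[$\RCA_0$]\label{cor:nec}
If $\HH$ has two incomparable ages, then $\Ind_2(\HH)$ fails.
\end{corollary}

\begin{proof}
Take types $s_0,s_1$ and structures $T_0\in\rho(s_1)\setminus\rho(s_0)$ and $T_1\in\rho(s_0)\setminus\rho(s_1)$. These form a ladder for each of the two orderings of $\{0,1\}$, with the same clock. By Theorem~\ref{thm:copy}, every copy contains an $x$ with $\ell_0(x)<\ell_1(x)$ and a $y$ with $\ell_1(y)<\ell_0(y)$. So the coloring that compares $\ell_0$ with $\ell_1$ has no monochromatic copy.
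\end{proof}

\section{Proof of indivisibility}\label{sec:upper}

Throughout this section $\Ages$ is linearly ordered and $c:\NN\to\kappa$ is a finite coloring. We work in $\ACA_0$, except where more is stated.

\begin{definition}
A set $S$ of types is \emph{rich} for the color $i$ if the following hold.
\begin{enumerate}
\item[(R1)] If $t\in S$, then every extension of $t$ of the same age is in $S$.
\item[(R2)] Every $t\in S$ is realized by a vertex of color $i$.
\item[(R3)] If $t\in S$ and $a\subseteq\rho(t)$ is an age, then $t$ has an extension in $S$ of age $a$.
\item[(R4)] Some $t\in S$ has age $\K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rich}
If $S$ is rich for $i$, then there is a copy of $\HH$ of color $i$, arithmetical in $\HH\oplus c\oplus S$.
\end{lemma}

\begin{proof}
We choose vertices $v_0<v_1<\cdots$ of color $i$ so that $j\mapsto v_j$ is an embedding. At stage $k$ we have a finite set $A_k\supseteq\{v_j:j<k\}$. For each type $s$ with domain $[0,k)$ we also have a type $t_s\in S$ with domain $A_k$ such that $t_s(v_j)=s(j)$ for $j<k$. We maintain the following condition.
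\begin{enumerate}
\item[$(*_k)$] Let $B$ be labelled by types with domain $[0,k)$. If $[0,k)+B\in\K$, then $A_k+B\in\K$, where the label $s$ is now read as $t_s$.
\end{enumerate}
Using a single label shows that $\rho(s)\subseteq\rho(t_s)$. The reverse inclusion holds because $t_s$ contains a copy of $s$. So $\rho(t_s)=\rho(s)$. At stage $0$ let $t_\emptyset$ be given by (R4), and let $A_0$ be its domain.

To pass to stage $k+1$, go through the types $s'$ with domain $[0,k]$ in turn. Extend $t_{s'\re k}$ by zeros to all vertices used so far. Then use (R1) and (R3) to extend it to a type $u_{s'}\in S$ of age $\rho(s')$. At the end let $A'$ be the union of the domains, and extend every $u_{s'}$ by zeros to $A'$. Each vertex of $A'\setminus A_k$ is in the support of at most one $u_{s'}$.

Let $s^*$ be the type of the vertex $k$ over $[0,k)$. Extend $t_{s^*}$ by zeros to an initial segment of $\NN$ containing $A'$. By (R1) and (R2), the result is realized by a vertex $v_k$ of color $i$. Then $E(v_j,v_k)=E(j,k)$ for $j<k$. Put
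\[
A_{k+1}=A'\cup\{v_k\}\qquad\text{and}\qquad t_{s'}=u_{s'}\cup\{(v_k,s'(k))\}.
\]

To check $(*_{k+1})$, suppose $[0,k]+B\in\K$ and let $Q$ be a clique of $A_{k+1}+B$ that meets $B$. If $Q$ avoids $A'\setminus A_k$, then $Q\in\K$ by $(*_k)$, applied to $B$ together with the vertex $k$. Suppose instead that $Q$ contains some $y\in A'\setminus A_k$. Then all vertices of $Q\cap B$ have the same label $s'$. Also $v_k\notin Q$, since $v_k$ is not adjacent to $y$. So $Q$ lies in $u_{s'}\oplus(Q\cap B)$. This structure is in $\K$ because $Q\cap B\in\rho(s')=\rho(u_{s'})$.

In particular, $t_{s'}$ is a type of age $\rho(s')=\rho(u_{s'})$, so $t_{s'}\in S$ by (R1).
\end{proof}

\begin{lemma}\label{lem:wo}
If $\Ages$ is well ordered and arithmetical recursions along $\Ages$ can be carried out, then there is a rich set for some color.
\end{lemma}

\begin{proof}
Define sets $S_i^a$, for $i<\kappa$, by recursion on $a\in\Ages$. A type $t$ is in $S_i^a$ if it has age $a$ and every extension $t'$ of $t$ of age $a$ satisfies both of the following:
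\begin{enumerate}
\item[(i)] $t'$ is realized by a vertex of color $i$;
\item[(ii)] for every age $b\subsetneq a$, $t'$ has an extension in $S_i^b$.
\end{enumerate}
Each $S_i=\bigcup_aS_i^a$ satisfies (R1)--(R3). We show by induction on $a$ that every type $t$ of age $a$ has an extension in some $S_i^a$. For $a=\K$ this gives (R4) for some $i$.

Suppose $t$ has no such extension. Then, for each $i$, every extension of $t$ of age $a$ has a further extension of age $a$ at which (i) or (ii) fails. Such failures persist under extension. Treating the colors in turn, we get a single $t'$ of age $a$ at which (i) or (ii) fails for every $i$.

Since $t'$ is realized, (ii) fails for at least one color. For each such color $i$ choose a witness $b_i$, and let $b$ be the largest of these ages. By Lemma~\ref{lem:types}(3) and the induction hypothesis, $t'$ has an extension in $S_i^b$ for some $i$. By (R2), condition (i) holds for $t'$ and this $i$. So $b_i$ is defined and $b_i\subseteq b$. By (R3), $t'$ has an extension in $S_i^{b_i}$, contrary to the choice of $b_i$.
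\end{proof}

\begin{lemma}[$\ATR_0$]\label{lem:game}
There is a rich set for some color.
\end{lemma}

\begin{proof}
Consider the following game. Builder begins by choosing a color $i$ and a type $u_0$ of age $\K$. In round $j$, Spoiler plays an extension $t_j$ of $u_j$ of the same age, together with an age $a_j\subseteq\rho(u_j)$. Builder replies with an extension $u_{j+1}$ of $t_j$ of age $a_j$. Legal moves always exist, by Lemma~\ref{lem:types}. Spoiler wins if some $t_j$ has no realization of color $i$. Relative to a set that exists by $\ACA_0$, this is an open game, so $\ATR_0$ proves that it is determined \cite[V.8.2]{Si}.

Suppose Builder has a winning strategy, with first move $(i,u_0)$. Let $S$ consist of the extensions, of unchanged age, of the types $u_j$ that occur in finite plays following this strategy. Every member of $S$ is a legal move for Spoiler in such a play. It follows that $S$ is rich for $i$.

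Suppose Spoiler has a winning strategy. We play $\kappa$ games against it, using the color $i$ in game $i$. Let $t$ always denote Spoiler's most recent type in any of the games, with $t=\emptyset$ at first. Open the games in turn, each with $u_0=t$. Call game $i$ \emph{live} if Spoiler's last type in it has a realization of color $i$. Call Spoiler's last age in a game its \emph{demand}.

We maintain that $t$ extends every type played so far, and that $\rho(t)$ includes the demand of every live game. This is true after the games are opened, since then $\rho(t)=\K$. As long as some game is live, choose a live game with the largest demand $a$. Extend $t$ to a type of age $a$ and play it in that game. Spoiler's reply has age $a$, so the invariant is preserved.

If this goes on forever, then one game is continued infinitely often and is always live, so Spoiler loses it. If it stops, then $t$ has no realization of any color. Both are impossible.
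\end{proof}

\section{The exact strength of indivisibility}\label{sec:main}

We use three standard facts about jump hierarchies, provable in $\ACA_0$ by effective transfinite recursion (cf.\ \cite[VIII.3]{Si}). First, $\ATR_V$ implies $\ATR_{V+V}$. Second, $\ATR_V$ implies $\ATR_W$ whenever $W$ embeds in $V$. Third, a recursion along $W$ given by an arithmetical formula can be read off from a jump hierarchy along $W\times k$, where $k$ depends only on the formula.

\begin{theorem}[$\RCA_0$]\label{thm:main}
Let $\HH$ be a Henson structure with infinitely many ages, linearly ordered by inclusion. The following are equivalent.
\begin{enumerate}
\item $\Ind(\HH)$.
\item $\Ind_2(\HH)$.
\item $\ACA_0$ holds, and either $\Ages$ is well ordered and $\ATR_{\Ages}$ holds, or $\Ages$ is not well ordered and $\ATR_0$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a remark in $\ACA_0$. Suppose $\Ages$ is well ordered, and let $W$ be the set of ages with infinitely many ages above them. Then $W$ is a nonempty initial segment with no greatest element, and $\Ages\setminus W$ is finite. Each element of $W$ is uniquely the $n$th successor $\gamma+n$ of a non-successor $\gamma$. The map $(\gamma+n,j)\mapsto\gamma+(kn+j)$ embeds $W\times k$ in $W$. Hence $\Ages\times k$ embeds in $W+W$. So $\ATR_W$ and $\ATR_{\Ages}$ are equivalent, and they give every arithmetical recursion along $\Ages$.

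Now (3) implies (1) by Lemmas~\ref{lem:rich}, \ref{lem:wo} and~\ref{lem:game}, and (1) implies (2) trivially.

Assume (2). Take four ages $a_0\subsetneq a_1\subsetneq a_2\subsetneq a_3$. For $q<3$ choose $s_q$ of age $a_q$ and $T_q\in a_{q+1}\setminus a_q$. This is a ladder, so $\ACA_0$ follows from Theorem~\ref{thm:copy} and Lemma~\ref{lem:aca}.

If $\Ages$ is not well ordered, take ages $a_0\supsetneq a_1\supsetneq\cdots$. Choose $s_j$ of age $a_{j+1}$ and $T_j\in a_j\setminus a_{j+1}$. This is an $\omega^*$-ladder, so $\ATR_0$ follows from Theorems~\ref{thm:copy} and~\ref{thm:desc}.

If $\Ages$ is well ordered, then for $a\in W$ choose $s_a$ of age $a$, and choose $T_a$ in the successor of $a$ but not in $a$. This is a $W$-ladder, and it contains a $(W\times4)$-ladder. Theorems~\ref{thm:copy} and~\ref{thm:wo} give $\ATR_W$, and so $\ATR_{\Ages}$.
\end{proof}

For a fixed finite chain of at least four ages, the same proof gives equivalence with $\ACA_0$.

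The next theorem is proved in the Appendix. It shows that all the cases of Theorem~\ref{thm:main} occur among digraphs.

\begin{theorem}[$\RCA_0$]\label{thm:digraph}
For every linear order $L$ there is a Henson digraph $\DD_L$ whose ages form a chain of type $L+1$. Both $\DD_L$ and an $L$-ladder in it are computable from $L$.
\end{theorem}

\begin{corollary}\label{cor:atr}
Over $\RCA_0$, $\Ind_2(\DD_\omega)$ is equivalent to $\ACA_0^+$, and each of the following is equivalent to $\ATR_0$.
\begin{enumerate}
\item The El-Zahar--Sauer theorem for Henson structures.
\item The El-Zahar--Sauer theorem for Henson digraphs.
\item $\Ind_2(\DD_{\omega^*})$.
\end{enumerate}
\end{corollary}

\begin{proof}
$\ATR_0$ proves (1), by Corollary~\ref{cor:nec} and Lemmas~\ref{lem:rich} and~\ref{lem:game}. Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:digraph}. The rest follows from Theorem~\ref{thm:main}.
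\end{proof}

\begin{corollary}\label{cor:ideals}
Let $\HH$ be a computable indivisible Henson structure.
\begin{enumerate}
\item $\ARITH$ realizes $\Ind(\HH)$ iff $\Ages$ is finite.
\item $\HYP$ realizes $\Ind(\HH)$ iff $\Ages$ is well ordered.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:nec}, $\Ages$ is a linear order, and it is arithmetical. If it is finite, then $\ARITH$ is closed under recursions along it. If it is well ordered, then so is $\HYP$. Lemmas~\ref{lem:rich} and~\ref{lem:wo} give the two implications from right to left.

For the converses we apply Theorem~\ref{thm:main} inside the two models. Neither model satisfies $\ATR_0$. If $\Ages$ is infinite and $\ARITH$ realizes $\Ind(\HH)$, then $\ARITH$ satisfies $\ATR_\omega$, which is false.

Suppose $\Ages$ is ill founded and $\HYP$ realizes $\Ind(\HH)$. Then $\Ages$ has no hyperarithmetical descending sequence, and there is a hyperarithmetical jump hierarchy along it. But such an order has an initial segment of type $\omega_1^{CK}$ \cite{Ha}. So this hierarchy computes every hyperarithmetical set, which is impossible.
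\end{proof}

We can also say what a single computable coloring codes.

\begin{corollary}\label{cor:codes}\leavevmode
\begin{enumerate}
\item For every computable limit ordinal $\lambda$ there is a computable Henson digraph with the following properties. Some computable $2$-coloring of its vertices has all its monochromatic copies computing $\emptyset^{(\lambda)}$. Every computable finite coloring of its vertices has a monochromatic copy arithmetical in $\emptyset^{(\lambda)}$.
\item There is a computable indivisible Henson digraph with a computable $2$-coloring all of whose monochromatic copies compute every hyperarithmetical set.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $W$ be the computable well order given by a notation for $\lambda$, and use $\DD_{W\times4}$. The coloring comes from Theorems~\ref{thm:wo} and~\ref{thm:copy}, with $X=\emptyset$ and $V=W$. The chain of ages has type $\lambda+1$, and each step of the recursion in Lemma~\ref{lem:wo} takes a fixed finite number of jumps. With Lemma~\ref{lem:rich}, this gives the upper bound.

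For (2), let $W$ be a computable linear order with an initial segment of type $\omega_1^{CK}$ \cite{Ha}, and again use $\DD_{W\times4}$. Apply Theorem~\ref{thm:wo} with $V=\{\gamma:\gamma<_W\beta\}$, for each $\beta$ in that initial segment. The coloring does not depend on $V$.
\end{proof}

Part (2) is optimal. The monochromatic copies for a computable coloring form a nonempty $\Sigma^1_1$ class, and a set computable from every member of such a class is hyperarithmetical (see \cite[Chapter III]{Sa}).

\subsection{Some remaining questions}

Our digraphs forbid infinitely many tournaments. This is necessary, since a binary class with finitely many forbidden cliques has only finitely many ages. With a ternary relation, finitely many constraints can produce infinitely many ages, as in the example of Hu \cite{Hu}, which is not indivisible. The proof of Lemma~\ref{lem:rich} uses that the language is binary, and we make no claim about higher arities.

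\begin{question}
Is there an indivisible homogeneous structure in a finite language, with finitely many forbidden substructures, whose indivisibility is not realized by $\ARITH$?
\end{question}

Theorem~\ref{thm:main} determines the strength of the full statement, but it locates the cost of one application only up to finitely many jumps.

\begin{question}
Let $\lambda$ be a computable limit ordinal and $n\ge1$. If the chain of ages has type $\lambda+n$, exactly which iterates of the jump can one computable coloring code?
\end{question}

\section{Appendix: Digraphs with a prescribed chain of ages}

A \emph{module} of a tournament is a set $M$ of vertices such that each vertex outside $M$ has the same relation to all members of $M$. A tournament is \emph{prime} if its only module with at least two vertices is the whole vertex set.

For $n\ge7$ let $U_n$ be the tournament on $\{1,\dots,n\}$ with $i\to i+1$, and $j\to i$ for $j\ge i+2$, except that $1\to n$. These are, up to presentation, the tournaments of Henson \cite{H}.

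\begin{lemma}\label{lem:tourn}
Each $U_n$ is prime, and $U_m$ embeds in $U_n$ only if $m=n$.
\end{lemma}

\begin{proof}
The cyclic triangles of $U_n$ are the sets $\{i,i+1,i+2\}$ and the sets $\{1,j,n\}$ with $3\le j\le n-2$. So $\{1,n\}$ is the only pair that lies in at least three of them. An embedding of $U_m$ therefore sends $1$ to $1$ and $m$ to $n$. It sends the path $1\to2\to\dots\to m$ to a path from $1$ to $n$ that rises by at most one at each step. So $m\ge n$, and hence $m=n$.

Let $M$ be a module containing $i<j$. If $j\ge i+4$, then $j\to i+2\to i$, so $i+2\in M$. If $j=i+3$ and $i>1$, then $j\to i-1\to i$, so $i-1\in M$. If $(i,j)=(1,4)$, then $4\to5\to1$, so $5\in M$. In every case $M$ contains two vertices at distance at most $2$. A module that contains two vertices of a cyclic triangle contains the third. Applying this to the triangles $\{i,i+1,i+2\}$ shows that $M$ is everything.
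\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
For $q\in L$ let $P_q=U_{2q+7}$ and $T_q=U_{2q+8}$. For $p\ge_Lq$ let $F_{q,p}$ be obtained from $P_q$ by replacing the vertex $1$ with a copy of $T_p$. Every vertex of this copy is related to the rest of $P_q$ as $1$ was.

We claim that this copy of $T_p$ is the only proper module of $F_{q,p}$ with at least two vertices. Let $M$ be a module with at least two vertices. Collapsing $T_p$ to a point sends $M$ to a module of $P_q$. If that module is a single point, then $M\subseteq T_p$, and $M=T_p$ because $T_p$ is prime. Otherwise it is all of $P_q$. Then $M\supseteq P_q\setminus\{1\}$, and a vertex of $T_p$ outside $M$ would make $P_q\setminus\{1\}$ a module of $P_q$. So $M=F_{q,p}$.

Let $\K$ be the class of finite digraphs that omit every $F_{q,p}$. Only finitely many $F_{q,p}$ have any given size, so $\K$ is computable from $L$. The usual construction, by free amalgamation one extension at a time, gives a Henson digraph $\DD_L\le_TL$ with this class of finite substructures.

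Each $F_{q,p}$ contains both $P_q$ and $T_p$. By Lemma~\ref{lem:tourn}, all $P_q$ and $T_q$ are therefore in $\K$. Fix a copy of $P_q$ in $\DD_L$, and let $s_q$ be the type of its vertex $1$ over its other vertices. Put
\[
a_q=\{B\in\K: B\text{ omits }T_p\text{ for all }p\ge_Lq\}.
\]
By Lemma~\ref{lem:tourn}, $T_p\in a_q$ iff $p<_Lq$. So the $a_q$ are proper subclasses of $\K$, strictly increasing along $L$.

Let $t$ be a type and $B\in\K$, and suppose that $t\oplus B$ contains a copy $F$ of some $F_{q,p}$. Then $F\cap B$ is a module of $F$. It is proper because $B\in\K$, and it has at least two vertices because $t$ is a type. So it is the copy of $T_p$, and $t$ contains a copy of $s_q$. Conversely, if $t$ contains a copy of $s_q$ and $B$ contains $T_p$ for some $p\ge_Lq$, then $t\oplus B$ contains $F_{q,p}$.

A type contains copies of only finitely many $s_q$. If it contains none, its age is $\K$. Otherwise its age is $a_q$ for the $<_L$-least such $q$. By Lemma~\ref{lem:tourn}, $s_q$ contains a copy of $s_{q'}$ only when $q'=q$, so $\rho(s_q)=a_q$. Hence the ages are exactly the $a_q$ and $\K$, and $(s_q,T_q)_{q\in L}$ is an $L$-ladder.
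\end{proof}

\end{document}
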